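\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\KM}{\mathrm{KM}}
\newcommand{\KT}{\mathrm{KT}}
\newcommand{\QKT}{\mathrm{QKT}}
\newcommand{\qKT}{\mathrm{qKT}}
\newcommand{\QqKT}{\mathrm{QqKT}}
\newcommand{\SCT}{\mathrm{SCT}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\flatten}{\mathrm{flat}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\lswap}{\mathrm{lswap}}
\newcommand{\Qlswap}{\mathrm{Qlswap}}
\newcommand{\Slide}{\mathrm{Slide}}
\newcommand{\key}{\kappa}
\newcommand{\qkey}{\mathfrak{Q}}
\newcommand{\Fund}{\mathfrak{F}}

\begin{document}

\title[Greedy threadings and quasi-Schur functions]{Greedy threadings and the lifting of \\ quasi-Schur functions}
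\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E05; Secondary 05E10}
\keywords{Key polynomials, Kohnert tableaux, quasi-key polynomials, quasi-Schur functions, slide polynomials}

\begin{abstract}
We give a short, self-contained proof of the theorem of Assaf and Searles that quasi-key polynomials stabilize to quasi-Schur functions. We cut a cell diagram into descending threads in all possible ways. One exchange between two threads shows that the quasi-Kohnert labeling is extremal among these decompositions, and one inequality shows that the extremal thread lengths grow according to the rule defining standard composition tableaux. The same method gives the bijection between Kohnert diagrams and Kohnert tableaux, the quasi-key expansion of a key polynomial, and the fundamental slide expansions of both families.
\end{abstract}

\maketitle

\section{Introduction}

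Schur functions are stable limits of the key polynomials $\key_a$ studied by Lascoux and Sch\"utzenberger \cite{LS90}, and Gessel's fundamental quasisymmetric functions \cite{Ges84} are stable limits of the fundamental slide polynomials $\Fund_a$ of Assaf and Searles \cite{AS17}. Between these two families of functions lie the \emph{quasi-Schur functions} $QS_\alpha$ of Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW11}. Assaf and Searles \cite{AS18} found the corresponding basis of polynomials, the \emph{quasi-key polynomials} $\qkey_a$. Their main theorem states that
\begin{equation}\label{e:main}
  \lim_{m\to\infty}\qkey_{0^m\times a}=QS_{\flatten(a)}
\end{equation}
for every weak composition $a$, and that $\qkey_a$ is itself a quasi-Schur polynomial when the nonzero parts of $a$ are consecutive. They also gave positive formulas for the expansions in the top row of Figure~\ref{fig:main}. In this paper we prove these results directly from the definitions.

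\begin{figure}[ht]
\[
\begin{array}{ccccc}
\key_a & \xrightarrow{\ \text{Theorem \ref{thm:key-qkey}}\ } & \qkey_b & \xrightarrow{\ \text{Theorem \ref{thm:qkey-slide}}\ } & \Fund_c\\[3pt]
\big\downarrow & & \big\downarrow & & \big\downarrow\\[3pt]
s_{\sort(a)} & \longrightarrow & QS_{\flatten(b)} & \longrightarrow & F_{\flatten(c)}
\end{array}
\]
\caption{\label{fig:main}Horizontal arrows are positive expansions and vertical arrows are stable limits. The middle vertical arrow is Theorem~\ref{thm:main}.}
\end{figure}

The original proof of \eqref{e:main} passes through the fundamental slide expansion. It matches quasi-Yamanouchi quasi-Kohnert tableaux with standard composition tableaux by algorithms that move cells, and it relies on an earlier analysis of Kohnert's moves. Monical, Pechenik and Searles \cite[Proposition~4.5]{MPS21} obtain the limit from Searles' formula \cite{Sea20} for $\qkey_a$ as a sum of Demazure atoms. Given that formula the limit is immediate. Searles derives the formula by comparing the quasi-key expansion of $\key_a$ from \cite{AS18} with its expansion into atoms \cite{LS90,Mas09}, so this route rests on both theories. The argument closest to ours is \cite[Section~5]{Sea20}. There a reverse tableau is split into runs by two algorithms, one working from the right and one from the left, and the resulting quasi-key tableau and semi-skyline filling are shown to have the same shape.

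Instead of comparing two algorithms, we consider all decompositions of a diagram into descending threads and solve an extremal problem. The proof of \eqref{e:main} has three steps. An exchange between two threads turns any decomposition into a unique greedy one, and can only move long threads to lower rows (Lemma~\ref{lem:exchange}). The quasi-Kohnert conditions are a restatement of greediness (Theorem~\ref{thm:qkt}). When a cell is appended to the diagram, extremality forces the list of thread lengths to change by a cover relation of the composition poset (Lemma~\ref{lem:growth}). The two sides of \eqref{e:main} then become sums over the same diagrams. No Kohnert moves, slide polynomials, Demazure atoms or Bruhat order enter this argument, and a reader interested only in \eqref{e:main} needs just Sections~\ref{sec:threads}, \ref{sec:qkt} and~\ref{sec:stable}.

Several of the objects and intermediate statements are known. The greedy decomposition is the thread decomposition of \cite[Definition~3.5]{AS18}. In the language of tableaux it computes a key; see Willis \cite{Wil13} and Kushwaha, Raghavan and Viswanath \cite{KRV23}. Assaf and Quijada \cite{AQ19} study its weight, characterize Kohnert diagrams by it, and compare it with other matchings of adjacent columns, so we claim no novelty for the statements \eqref{e:extremal} and Theorem~\ref{thm:kohnert}. Our exchange is a version of the standard uncrossing of two paths. The extremal viewpoint is in the spirit of Greene's theorem \cite{Gre74}, and Lapointe and Pena \cite{LP26} have recently characterized right keys in that spirit. Lemma~\ref{lem:growth} is a form of Searles' comparison of shapes. Our contribution is the short proof of these facts and the direct route through them.

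The remaining sections establish the expansions in Figure~\ref{fig:main} and reprove the Kohnert tableau model along the way. As in \cite{AS18}, we define key polynomials by Kohnert's rule and quasi-Schur functions by standard composition tableaux. We do not treat the separate question, studied in \cite[Section~5]{AS18}, of the exact point at which the slide expansion of a key polynomial stabilizes.

\section{Key polynomials}

\subsection{Threadings}\label{sec:threads}

A \emph{weak composition} $a=(a_1,a_2,\ldots)$ is a sequence of nonnegative integers with finite sum $|a|$. We omit trailing zeros when convenient. Deleting all zeros gives the composition $\flatten(a)$, sorting this decreasingly gives the partition $\sort(a)$, and prepending $m$ zeros to $a$ gives $0^m\times a$. We write $b\ge a$, and say $b$ \emph{dominates} $a$, if $b_1+\cdots+b_i\ge a_1+\cdots+a_i$ for all $i$. A \emph{left swap} interchanges parts $a_i<a_j$ with $i<j$, and $\lswap(a)$ consists of everything reachable from $a$ by zero or more left swaps.

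A \emph{diagram} $D$ is a finite set of cells $(r,c)$ with $r,c\ge1$, where $r$ is the row, counted from the bottom, and $c$ is the column. Let $\wt(D)_r$ be the number of cells in row $r$, and put $x^D=x^{\wt(D)}$. The \emph{reading order} runs through the rows from top to bottom, and through each row from left to right. If $(r_1,c_1),\ldots,(r_N,c_N)$ are the cells in this order, the \emph{word} of $D$ is $w(D)=c_1\cdots c_N$. The diagrams with a given word correspond to the sequences satisfying
\begin{equation}\label{e:compatible}
  r_1\ge\cdots\ge r_N\ge1,\qquad r_k>r_{k+1}\ \text{ whenever }\ c_k\ge c_{k+1}.
\end{equation}
Borrowing a term from \cite{BJS93}, we call such sequences \emph{compatible} with the word.

\begin{definition}
A \emph{thread} of length $\ell\ge0$ is a sequence of integers $t(1)\ge\cdots\ge t(\ell)>0$, extended by $t(c)=0$ for $c>\ell$. It occupies the cells $(t(c),c)$ for $c\le\ell$, and if nonempty it \emph{starts} in row $t(1)$. A thread $s$ \emph{skips} a thread $t$ if, in some column $c$ where both have a cell,
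\[
  s(c)>t(c)\ge s(c+1).
\]
A \emph{threading} of $D$ of \emph{content} $a$ is a sequence $T=(t_1,t_2,\ldots)$ of threads that partition $D$, where $t_i$ has length $a_i$. It is \emph{flagged} if $t_i(1)\le i$ for all $i$, and \emph{greedy} if $t_i$ does not skip $t_j$ for any $i<j$. The weak composition $\type(T)$ has as its $r$th part the length of the thread starting in row $r$, or $0$ if there is none.
\end{definition}

We picture a threading by writing the \emph{entry} $i$ in the cells of $t_i$, as in Figure~\ref{fig:exchange}. Call $D$ \emph{threadable} if it has a threading. Since column $c$ then has $\#\{i\mid a_i\ge c\}$ cells, all threadings of $D$ have the same multiset of lengths. Reordering the threads changes the content but not the type.

\begin{figure}[ht]
\[
\begin{array}{|ccc} 1&1& \\ 2&2& \\ &&1\\ \hline\end{array}
\qquad\longrightarrow\qquad
\begin{array}{|ccc} 2&2& \\ 1&1& \\ &&1\\ \hline\end{array}
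\]
\caption{\label{fig:exchange}Two threadings of content $(3,2)$ of a diagram with word $12123$. The left one has type $(0,2,3)$, and $t_1$ skips $t_2$ in column $2$. The right one is greedy and has type $(0,3,2)$.}
\end{figure}

\begin{lemma}\label{lem:exchange}
Let $T$ be a threading of $D$ of content $a$. Then $D$ has exactly one greedy threading $G$ of content $a$. Moreover,
\begin{enumerate}
\item if $T$ is flagged, then so is $G$;
\item if $a$ is weakly decreasing, then $\type(G)\in\lswap(\type(T))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a greedy threading, for $c\le a_i$, the cell of $t_i$ in column $c$ is the lowest one that lies weakly above row $t_i(c+1)$ and is not used by $t_1,\ldots,t_{i-1}$. Indeed, a lower such cell would belong to a later thread, which $t_i$ would skip. This determines $t_1,t_2,\ldots$ in turn, each from right to left, and proves uniqueness.

Now suppose that $i<j$ and that $t_i$ skips $t_j$ in column $c$. In each of the columns $1,\ldots,c$, give the lower of their two cells to $t_i$ and the higher to $t_j$. The minimum and maximum of two weakly decreasing sequences are weakly decreasing, and at column $c$ the old values satisfy $t_j(c)\ge t_i(c+1)$ and $t_i(c)>t_j(c+1)$. So this \emph{exchange} produces another threading of content $a$. It strictly increases $\sum_{h,e}h\,t_h(e)$, and $D$ has finitely many threadings of content $a$. Repeated exchanges therefore end at a greedy threading.

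In column $1$, an exchange gives $t_i$ the lower and $t_j$ the higher of their starting rows. This preserves being flagged. If $a_i\ge a_j$, it fixes the type or changes it by a left swap.
\end{proof}

If $D$ is threadable, we may list the threads of any threading by decreasing length and apply Lemma~\ref{lem:exchange}. Thus $D$ has a unique greedy threading with weakly decreasing content. We call it the \emph{thread decomposition} of $D$ and denote its type by $\theta(D)$. By part (2) of the lemma,
\begin{equation}\label{e:extremal}
  \theta(D)\in\lswap(\type(T))\qquad\text{for every threading $T$ of $D$.}
\end{equation}
For example, the diagram in Figure~\ref{fig:exchange} has $\theta(D)=(0,3,2)$.

\begin{definition}[\cite{AS18}]
A \emph{Kohnert tableau} of content $a$ is a flagged greedy threading of content $a$ of some diagram. These form the set $\KT(a)$. The word and the weight of a tableau are those of its diagram.
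\end{definition}

This is \cite[Definition~2.3]{AS18} in our notation. Conditions (i) and (iii) there say that the cells with entry $i$ form a thread of length $a_i$, and condition (ii) is the flag condition. Condition (iv) says that $i<j$ and $t_i(c)>t_j(c)>0$ imply $t_i(c+1)>t_j(c)$, which is greediness.

\subsection{Kohnert diagrams}

Let $D_a$ be the diagram with cells $(i,c)$ for $c\le a_i$. A \emph{Kohnert move} drops the last cell of a row to the highest vacant position below it in its column. Write $\KM(a)$ for the set of diagrams reachable from $D_a$ by zero or more such moves. Kohnert's formula \cite{Koh91} for the \emph{key polynomial}, which we take as the definition, is
\[
  \key_a=\sum_{D\in\KM(a)}x^D .
\]

\begin{theorem}\label{thm:kohnert}
For a diagram $D$ and a weak composition $a$, the following are equivalent:
\begin{enumerate}
\item $D\in\KM(a)$;
\item $D$ has a flagged threading of content $a$;
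\item $D$ is threadable and $\theta(D)\in\lswap(a)$.
\end{enumerate}
Consequently, erasing entries is a bijection $\KT(a)\to\KM(a)$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). The rows of $D_a$ form a flagged threading, so it suffices to carry a flagged threading across a move from $(r,c)$ to $(r',c)$. The thread $t$ through $(r,c)$ has $t(c+1)<r$, since $(r,c)$ is last in its row. If $t(c+1)\le r'$, reset $t(c)$ to $r'$ and stop. Otherwise reset $t(c)$ to $q=t(c+1)$. As $r'<q<r$, the cell $(q,c)$ was occupied by another thread $s$, and $s(c+1)<q$ because $(q,c+1)$ belongs to $t$. Repeat with $s$ in place of $t$. The row $q$ decreases each time, so the process stops. Threads are only lowered in column $c$, and never below their cells in column $c+1$, so the result is a flagged threading of content $a$ of the new diagram.

(2)$\Rightarrow$(1). If every entry equals its row, then $D=D_a$. Otherwise let $(r,c)$ be the first cell in reading order whose entry $i$ exceeds $r$. Each row $p>r$ contains only cells of $t_p$, and so is left-justified. The position $(i,c)$ is vacant, so the lowest vacant position $(r',c)$ above $(r,c)$ has $r'\le i$. Raise the cell to that position. It is then last in its row, so a Kohnert move restores $D$. The threading remains a flagged threading, because for $c>1$ the cell of $t_i$ in column $c-1$ precedes $(r,c)$ and hence lies in row $i$. Now induct on the sum over all cells of entry minus row.

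(2)$\Rightarrow$(3). Let $T$ be flagged of content $a$. For $i=1,2,\ldots$ in turn, if $a_i>0$, move this part from position $i$ to position $t_i(1)\le i$. Since the starting rows are distinct, each nontrivial step is a left swap with a zero. Thus $\type(T)\in\lswap(a)$, and \eqref{e:extremal} applies.

(3)$\Rightarrow$(2). Indexing the threads of the thread decomposition by their starting rows gives a flagged threading of content $\theta(D)$. We undo the left swaps one at a time. Given a flagged threading of content $b$ and $i<j$ with $b_i>b_j$, replace $t_i$ and $t_j$ by their pointwise minimum and maximum, respectively. The result is a flagged threading of $D$ whose content is $b$ with $b_i$ and $b_j$ interchanged.

Finally, by Lemma~\ref{lem:exchange}, condition (2) holds if and only if $D$ carries a Kohnert tableau of content $a$, and that tableau is unique.
\end{proof}

For example, the diagram in Figure~\ref{fig:exchange} lies in $\KM(0,3,2)$ and $\KM(0,2,3)$, but not in $\KM(2,0,3)$.

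\subsection{Expansion into slide polynomials}

The \emph{fundamental slide polynomial} $\Fund_a$ of \cite{AS17} is the sum of $x^b$ over all $b\ge a$ such that $\flatten(b)$ refines $\flatten(a)$. Following \cite{AS18}, a Kohnert tableau is \emph{quasi-Yamanouchi} if every nonempty row $i$ contains the entry $i$ or has a cell weakly left of some cell of row $i+1$. These tableaux form the subset $\QKT(a)$ of $\KT(a)$.

The cell $(r,c)$ precedes $(r',c)$ in reading order if and only if $r>r'$, and it precedes $(r',c+1)$ if and only if $r\ge r'$. These are the only comparisons made in the definitions of a thread and of skipping. Hence if two diagrams have the same word, copying entries in reading order takes greedy threadings of one to greedy threadings of the other. We call this \emph{transfer}.

A \emph{class} of $\KT(a)$ is a nonempty set consisting of all its members with a given word. A \emph{run} of a word is a maximal strictly increasing factor. The recursion in the next proof is like the one defining Assaf's weak descent compositions \cite{Ass17}.

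\begin{lemma}\label{lem:class}
The members of a class of $\KT(a)$ with word $w$ have the same entries in reading order, and exactly one of them, say $U$, is quasi-Yamanouchi. The rows of $U$ are the runs of $w$. A diagram with word $w$ occurs in the class if and only if each of its cells is weakly below the corresponding cell of $U$. The generating polynomial of the class is $\Fund_{\wt(U)}$.
\end{lemma}

\begin{proof}
By transfer and the uniqueness in Lemma~\ref{lem:exchange}, all members have the same entries $\varphi_1,\ldots,\varphi_N$, and the members correspond to the sequences $r$ compatible with $w=c_1\cdots c_N$ such that $r_k\le\varphi_k$ for all $k$. Put $\rho_1=\varphi_1$ and
\[
  \rho_{k+1}=\begin{cases}\rho_k&\text{if }c_k<c_{k+1},\\ \min\{\rho_k-1,\ \varphi_{k+1}\}&\text{if }c_k\ge c_{k+1}.\end{cases}
\]
By induction every member satisfies $r\le\rho$ termwise, so $\rho$ is positive and compatible. Also $\rho\le\varphi$ by induction: in the first case $c_{k+1}>1$, so the thread through cell $k+1$ has an earlier cell $h$, and $\rho_{k+1}\le\rho_h\le\varphi_h=\varphi_{k+1}$. Therefore $\rho$ gives a member $U$, whose rows are the runs of $w$, and the class consists of all compatible $r\le\rho$.

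A weakly decreasing sequence $r$ of length $N$ is determined by its weight $b$. We have $r\le\rho$ if and only if $b\ge\wt(U)$. The sequence is compatible if and only if it drops wherever $\rho$ does, that is, if and only if $\flatten(b)$ refines $\flatten(\wt(U))$. This gives the generating polynomial.

If cell $k$ begins a row of $U$, then either $\rho_k=\varphi_k$, or $\rho_{k-1}=\rho_k+1$ and $c_{k-1}\ge c_k$. So $U$ is quasi-Yamanouchi. For any other member $r$, take the least $k$ with $r_k<\rho_k$ and put $i=r_k$. Cell $k$ begins its row, since otherwise $\rho_k=\rho_{k-1}=r_{k-1}=r_k$. Row $i$ lies within a run, so all its entries are at least $\rho_k>i$. If row $i+1$ is nonempty, it ends with cell $k-1$, and $\rho_{k-1}=i+1\le\rho_k$ forces $c_{k-1}<c_k$. Thus row $i$ violates the quasi-Yamanouchi condition.
\end{proof}

Summing over classes and using Theorem~\ref{thm:kohnert} gives the following.

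\begin{theorem}
Every weak composition $a$ satisfies $\key_a=\sum_{U\in\QKT(a)}\Fund_{\wt(U)}$.
\end{theorem}

For example, the class of $\KT(0,3,2)$ with word $12123$ has $\varphi=\rho=(3,3,2,2,2)$. Its six members contribute $\Fund_{032}$ to $\key_{032}$.

\section{Quasi-key polynomials}

\subsection{Quasi-Kohnert tableaux as thread decompositions}\label{sec:qkt}

We restate \cite[Definitions~3.1 and~3.2]{AS18} in terms of threads, with the second condition in contrapositive form.

\begin{definition}[\cite{AS18}]
A Kohnert tableau of content $a$ is \emph{quasi-Kohnert} if, whenever $i<j$ and $a_i,a_j>0$,
\begin{enumerate}
\item[(Q1)] $t_i(1)<t_j(1)$;
\item[(Q2)] if $a_i<a_j$, then $t_i(c)<t_j(c+1)$ for all $c\le a_i$.
\end{enumerate}
These tableaux form the set $\qKT(a)$, and the \emph{quasi-key polynomial} is
\[
  \qkey_a=\sum_{T\in\qKT(a)}x^{\wt(T)}.
\]
\end{definition}

\begin{lemma}\label{lem:pair}
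Let $s,t$ be nonempty threads with $s(1)<t(1)$. Then $t$ does not skip $s$ if and only if $s(c)<t(c+1)$ in every column $c$ occupied by $s$. In that case $t$ is strictly longer than $s$, and $s$ does not skip $t$.
\end{lemma}

\begin{proof}
If $t$ does not skip $s$, then $t(c)>s(c)>0$ implies $t(c+1)>s(c)\ge s(c+1)$, and the inequalities follow by induction on $c$. Conversely, they clearly prevent $t$ from skipping $s$. They also show that $t$ extends beyond the last column of $s$ and is above $s$ in every common column.
\end{proof}

Let $\Slide(a)$ be the set of $b\ge a$ with $\flatten(b)=\flatten(a)$. If the nonzero parts of $a$ are in positions $p_1<\cdots<p_\ell$, then $\Slide(a)$ is obtained by placing the same parts, in order, in positions $q_1<\cdots<q_\ell$ with $q_k\le p_k$ for all $k$.

\begin{theorem}\label{thm:qkt}
Erasing entries is a bijection from $\qKT(a)$ to the set of threadable diagrams $D$ with $\theta(D)\in\Slide(a)$. If $T\in\qKT(a)$ has diagram $D$, then $\theta(D)=\type(T)$.
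\end{theorem}

\begin{proof}
A flagged threading of content $a$ satisfying (Q1) is the same thing as a partition of a diagram into threads whose type lies in $\Slide(a)$: the threads must be numbered $p_1,\ldots,p_\ell$ in order of their starting rows. It remains to show that such a threading is greedy and satisfies (Q2) if and only if its threads are those of the thread decomposition.

Consider two of its threads $s,t$ with $s(1)<t(1)$. By Lemma~\ref{lem:pair}, greediness and (Q2) together impose exactly the following on this pair:
\begin{itemize}
\item if $s$ is at least as long as $t$, then $s$ does not skip $t$;
\item if $t$ is strictly longer than $s$, then $t$ does not skip $s$.
\end{itemize}
Taken over all pairs, this says that listing the threads by decreasing length, with ties broken by increasing starting row, gives a greedy threading. That threading is then the thread decomposition. Conversely, the thread decomposition does break ties in this way, because by Lemma~\ref{lem:pair} a thread skips every thread of equal length that starts below it.
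\end{proof}

For example, the diagram in Figure~\ref{fig:exchange} contributes to $\qkey_{032}$ and $\qkey_{0302}$, but not to $\qkey_{023}$.

\subsection{The two expansions}

The rows of $D_a$, with entry $i$ in row $i$, form a quasi-Kohnert tableau of content $a$. In particular, Theorem~\ref{thm:qkt} gives $\theta(D_a)=a$. Let $\QqKT(a)=\qKT(a)\cap\QKT(a)$.

\begin{theorem}\label{thm:qkey-slide}
The polynomials $\qkey_a$ with $a=(a_1,\ldots,a_n)$ are a $\mathbb{Z}$-basis of $\mathbb{Z}[x_1,\ldots,x_n]$, and
\[
  \qkey_a=\sum_{U\in\QqKT(a)}\Fund_{\wt(U)}.
\]
\end{theorem}

\begin{proof}
In a flagged threading of content $a$, no cell is in a row higher than its entry. So its weight strictly dominates $a$ unless its threads are the rows of $D_a$. Hence the $\qkey_a$ are unitriangular with respect to the monomials in each degree. Conditions (Q1) and (Q2) depend only on the columns and entries listed in reading order. Thus $\qKT(a)$ is a union of classes, and Lemma~\ref{lem:class} gives the formula.
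\end{proof}

As in \cite{AS18}, let $\Qlswap(a)$ be the set of $b\in\lswap(a)$ that are dominated by every element of $\lswap(a)$ with the same flattening as $b$.

\begin{theorem}\label{thm:key-qkey}
For every weak composition $a$ there is a diagram-preserving bijection from $\KT(a)$ to $\bigsqcup_{b\in\Qlswap(a)}\qKT(b)$, which takes $\QKT(a)$ onto $\bigsqcup_{b\in\Qlswap(a)}\QqKT(b)$. In particular,
\[
  \key_a=\sum_{b\in\Qlswap(a)}\qkey_b .
\]
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:kohnert} and~\ref{thm:qkt}, the bijection exists once we show that $\lswap(a)$ is the disjoint union of the sets $\Slide(b)$ for $b\in\Qlswap(a)$. Let $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ be the flattening of an element of $\lswap(a)$. All diagrams $D_d$ with $\flatten(d)=\alpha$ have the same word $w$, whose runs are $12\cdots\alpha_k$ for $k=\ell,\ldots,1$. Since $\theta(D_d)=d$, we have $d\in\lswap(a)$ if and only if $D_d\in\KM(a)$. Apply Lemma~\ref{lem:class} to $w$. The rows of $U$ are the runs of $w$, so its diagram is $D_b$ for some $b$ with $\flatten(b)=\alpha$, and $D_d\in\KM(a)$ if and only if $d\in\Slide(b)$. Thus the elements of $\lswap(a)$ that flatten to $\alpha$ form the set $\Slide(b)$, and $b$ is the only one of them in $\Qlswap(a)$.

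By transfer, $\flatten(\theta(D))$ depends only on $w(D)$. So the bijection takes each class onto a class of a single $\KT(b)$. On both sides the quasi-Yamanouchi member of a class is the one whose cells are highest, by Lemma~\ref{lem:class}.
\end{proof}

For example, $\lswap(0,3,2)=\Slide(0,3,2)\sqcup\Slide(2,3,0)$, and so $\key_{032}=\qkey_{032}+\qkey_{230}$.

\section{Stability of quasi-key and key polynomials}\label{sec:stable}

\subsection{Quasi-Schur functions}

For a composition $\beta$, the \emph{fundamental quasisymmetric function} $F_\beta$ is the sum of $x^b$ over all $b$ such that $\flatten(b)$ refines $\beta$. Define operators on compositions as follows. The operator $u_1$ prepends a part $1$. For $c>1$, the operator $u_c$ adds $1$ to the leftmost part equal to $c-1$, and is undefined if there is no such part. These are the cover relations of the composition poset of Bessenrodt, Luoto and van Willigenburg \cite{BLvW11}. For a word $w=c_1\cdots c_N$, put
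\[
  \sh(w)=u_{c_N}\cdots u_{c_1}(\varnothing)
\]
when this is defined.

A \emph{standard composition tableau} of shape $\alpha$ is a saturated chain from $\varnothing$ to $\alpha$, or equivalently a word $w$ with $\sh(w)=\alpha$. We write $\SCT(\alpha)$ for the set of these words. The chain is usually drawn by writing $N+1-k$ in the box added at step $k$, which lies in column $c_k$, and $i$ is called a descent if $i+1$ is weakly right of $i$. So descents correspond to the places where $c_k\ge c_{k+1}$, and the \emph{descent composition} $\Des(w)$ lists the lengths of the runs of $w$ from last to first.

\begin{definition}[\cite{HLMvW11,BLvW11}; see {\cite[Definition~4.12]{AS18}}]
The \emph{quasi-Schur function} of a composition $\alpha$ is
\[
  QS_\alpha=\sum_{w\in\SCT(\alpha)}F_{\Des(w)}.
\]
\end{definition}

For example, $\SCT(3,2)=\{12123,\,11223,\,11232\}$, and so $QS_{32}=F_{32}+F_{221}+F_{131}$.

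By \eqref{e:compatible}, $F_{\Des(w)}$ is the generating function of all diagrams with word $w$. Therefore
\begin{equation}\label{e:QS}
  QS_\alpha=\sum_{D\,:\ \sh(w(D))=\alpha}x^D .
\end{equation}

\begin{lemma}\label{lem:growth}
A diagram $D$ is threadable if and only if $\sh(w(D))$ is defined, and then $\flatten(\theta(D))=\sh(w(D))$.
\end{lemma}

\begin{proof}
For a weak composition $b$ and $h,k\ge1$, put
\[
  \nu_b(h,k)=\#\{i\le h\mid b_i\ge k\}.
\]
These numbers determine $b$, and a left swap decreases none of them. By \eqref{e:extremal}, $\theta(D)$ is therefore the unique type of a threading of $D$ that maximizes all of them at once.

We induct on the number of cells, the empty diagram being trivial. Let $(r,c)$ be the last cell of $D$ in reading order, and let $D'$ consist of the others. All cells of $D'$ lie weakly above row $r$, and those in columns $c,c+1,\ldots$ lie strictly above it. So the threadings of $D$ are obtained precisely by appending $(r,c)$ to any thread of length $c-1$ in any threading of $D'$. As all threadings of $D'$ have the same lengths, the first assertion follows by induction. Assume now that $D$ is threadable. Put $b=\theta(D')$, and let $e_i$ denote the $i$th unit vector. We must show that $\flatten(\theta(D))=u_c(\flatten(b))$.

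If $c=1$, the new cell is a thread by itself, starting below all the others. The types for $D$ are the $d+e_r$ with $d$ a type for $D'$, and $\nu_{d+e_r}-\nu_d$ does not depend on $d$. Hence $\theta(D)=b+e_r$, which flattens to $u_1(\flatten(b))$.

If $c>1$, the types for $D$ are the $d+e_i$ with $d$ a type for $D'$ and $d_i=c-1$. One of them is $b+e_j$, where $j$ is the least index with $b_j=c-1$. For $k\ne c$ we have
\[
  \nu_{d+e_i}(h,k)=\nu_d(h,k)\le\nu_b(h,k)=\nu_{b+e_j}(h,k),
\]
while for $k=c$ we have
\begin{align*}
  \nu_{d+e_i}(h,c)&\le\min\{\nu_d(h,c)+1,\ \nu_d(h,c-1)\}\\
  &\le\min\{\nu_b(h,c)+1,\ \nu_b(h,c-1)\}=\nu_{b+e_j}(h,c).
\end{align*}
The last equality holds because $\nu_b(h,c-1)>\nu_b(h,c)$ exactly when $h\ge j$. Hence $\theta(D)=b+e_j$, which flattens to $u_c(\flatten(b))$.
\end{proof}

For example, the word $12123$ of the diagram in Figure~\ref{fig:exchange} gives the chain $(1)$, $(2)$, $(1,2)$, $(2,2)$, $(3,2)$. At the final step the new cell can extend either thread, and $\theta$ records the choice of the lower one.

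\subsection{The stable limits}

We can now prove the main theorem, which contains \cite[Theorems~4.15 and~4.16]{AS18}. We write $f(x_1,\ldots,x_n)$ for the result of setting all later variables to zero.

\begin{theorem}\label{thm:main}
Let $a$ be a weak composition whose nonzero parts are in positions $p_1<\cdots<p_\ell$. Then
\[
  \qkey_a(x_1,\ldots,x_n)=QS_{\flatten(a)}(x_1,\ldots,x_n)\qquad\text{for all }n\le p_1+\ell-1 .
\]
In particular, if these positions form an interval ending at $n$, then $\qkey_a=QS_{\flatten(a)}(x_1,\ldots,x_n)$. For arbitrary $a$,
\[
  \lim_{m\to\infty}\qkey_{0^m\times a}=QS_{\flatten(a)}.
\]
\end{theorem}

\begin{proof}
By \eqref{e:QS} and Lemma~\ref{lem:growth}, $QS_{\flatten(a)}(x_1,\ldots,x_n)$ is the sum of $x^D$ over the threadable diagrams in rows $1,\ldots,n$ with $\flatten(\theta(D))=\flatten(a)$. By Theorem~\ref{thm:qkt}, $\qkey_a(x_1,\ldots,x_n)$ is the same sum restricted to $\theta(D)\in\Slide(a)$. This restriction is automatic: if the nonzero parts of $\theta(D)$ are in positions $q_1<\cdots<q_\ell\le n$, then
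\[
  q_k\le n-\ell+k\le p_1+k-1\le p_k .
\]
In the interval case $n=p_1+\ell-1$, and $\qkey_a$ involves no later variable because its tableaux are flagged. For the limit, the first nonzero part of $0^m\times a$ is beyond position $m$, so $\qkey_{0^m\times a}$ and $QS_{\flatten(a)}$ agree in $x_1,\ldots,x_n$ as soon as $m\ge n$.
\end{proof}

The bijection used in the original proof can now be read off from words.

\begin{corollary}
Taking words gives an injection $\QqKT(0^m\times a)\to\SCT(\flatten(a))$, under which $\flatten(\wt(U))$ becomes the descent composition. It is a bijection for $m\ge|a|$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:qkt} and Lemma~\ref{lem:growth}, the words lie in $\SCT(\flatten(a))$. Lemma~\ref{lem:class} gives injectivity and identifies the row lengths with the run lengths. Any word in $\SCT(\flatten(a))$ is the word of a diagram with one cell in each of the rows $1,\ldots,|a|$. For $m\ge|a|$ this diagram occurs in $\qKT(0^m\times a)$, by the proof of Theorem~\ref{thm:main}, and its class has a member in $\QqKT(0^m\times a)$.
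\end{proof}

We finish with the stable limit of a key polynomial and the decomposition of a Schur function from \cite{HLMvW11}.

\begin{corollary}
If $\lambda=\sort(a)$, then
\[
  \lim_{m\to\infty}\key_{0^m\times a}=s_\lambda=\sum_{\sort(\alpha)=\lambda}QS_\alpha ,
\]
where $\alpha$ ranges over compositions with positive parts.
\end{corollary}

\begin{proof}
For a diagram in rows $1,\ldots,m$, every threading of content $0^m\times a$ is flagged. By Theorem~\ref{thm:kohnert}, the limit is therefore the sum of $x^D$ over the diagrams having a threading of content $\lambda$. Grouping them by $\flatten(\theta(D))$ gives the right-hand side, by \eqref{e:QS} and Lemma~\ref{lem:growth}.

Next, let $D$ be any diagram with the same column sizes as the Young diagram of $\lambda$. Fill box $(k,c)$ of that Young diagram with the row of the $k$th highest cell in column $c$ of $D$. This identifies such diagrams with fillings whose columns strictly decrease. If the rows of the filling weakly decrease, they form a threading of $D$. Conversely, if $D$ is threadable, the threads through the $k$ highest cells of column $c+1$ supply $k$ cells of column $c$ weakly above the lowest of them, so the rows weakly decrease. The limit is thus the generating function of reverse semistandard tableaux of shape $\lambda$, which is $s_\lambda$.
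\end{proof}

\end{document}
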